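\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fluctuations of the conormal cycle]{Almost sure equidistribution and fluctuations of the conormal cycle of random nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

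\begin{abstract}
We consider the conormal cycle of the common zero set of $r$ independent Gaussian combinations of Laplace eigenfunctions, with frequencies at most $\Lambda$, on a closed Riemannian manifold. For $r=1$, Dang and Rivi\`ere found the leading term of its expectation in odd dimension. We find a nonzero leading term in every dimension and codimension, and we prove that it describes the cycle almost surely. The pairing with any test form either vanishes identically, or satisfies a central limit theorem with variance asymptotic to a positive multiple of a power of $\Lambda$. This covers all smooth valuations, including the Euler characteristic and the volume. Macroscopic deviations have probability $O(\Lambda^{-\infty})$, and no better rate holds for all smooth metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected and oriented Riemannian manifold of dimension $n\geq2$. Fix a real orthonormal basis $(e_j)_{j\geq1}$ of $L^2(M)$ with
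$$-\Delta_ge_j=\lambda_j^2e_j,\qquad 0=\lambda_1<\lambda_2\leq\cdots,$$
and let $\cH_\Lambda$ be the span of the $e_j$ with $\lambda_j\leq\Lambda$. By Weyl's law, its dimension is of order $\Lambda^n$. Given $1\leq r\leq n$ and independent standard Gaussian vectors $c_j\in\R^r$, we set
$$f_\Lambda=\sum_{\lambda_j\leq\Lambda}c_je_j,\qquad Z_\Lambda=f_\Lambda^{-1}(0),\qquad d=n-r.$$
We always take $\Lambda$ large, so that $Z_\Lambda$ is almost surely a closed submanifold of dimension $d$.

The first results on these sets concern expectations. For $r=1$, B\'erard~\cite{Be} computed the asymptotic mean volume and Zelditch~\cite{Ze} proved equidistribution in the mean. Letendre~\cite{Le} obtained the mean volume and the mean Euler characteristic in every codimension. General formulas for expected curvatures, and for the expected current of integration over a zero set, can be found in~\cite{AT,MS}.

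Dang and Rivi\`ere~\cite{DR} considered a finer object, the conormal cycle of $Z_\Lambda$, which determines the value on $Z_\Lambda$ of every smooth valuation. For $r=1$ and $n$ odd, they showed that its expectation is a nonzero multiple of $\Lambda^n$ times the pull-back of the volume form, up to $O(\Lambda^{n-1})$. For $n$ even they obtained the bound $O(\Lambda^{n-1})$. They asked for the leading term in that case, which they expected to be accessible when closed geodesics have measure zero. They also asked about higher codimension, the variance and large deviations.

On a general manifold, results beyond the expectation are available for the nodal volume with $r=1$. Gass~\cite{Ga1} proved almost sure equidistribution, and Stecconi and Todino~\cite{ST} recently showed that the variance has order $\Lambda^{2-n}$. More is known for stationary fields on $\R^n$. Central limit theorems were proved for the Euler characteristic of excursion sets by Estrade and Le\'on~\cite{EL}, and for Lipschitz--Killing curvatures by Kratz and Vadlamani~\cite{KV} and M\"uller~\cite{Mu}. Gass~\cite{Ga2} gave spectral criteria for the positivity of limiting variances. Ancona, Gass, Letendre and Stecconi~\cite{AGLS} treated all moments of volumes and of numbers of critical points, also for asymptotically stationary fields, assuming a square integrable pointwise envelope for the correlations.

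In this article we answer the above questions of~\cite{DR} for the whole conormal cycle. We assume nothing about the geodesic flow or about the decay of correlations.

\section{Statement of the main results}

We identify the bundle of cotangent rays with the unit sphere bundle $\pi:SM\to M$. The \emph{conormal cycle} $N(Z)$ of a closed submanifold $Z$ is its unit normal bundle, oriented as the boundary of a thin tube around $Z$. It acts by integration on \emph{test forms}, meaning smooth $(n-1)$-forms on $SM$. The conic current of~\cite{DR} is recovered by first integrating along rays. We write $N_\Lambda=N(Z_\Lambda)$.

Let $\mathcal L$ be the Lie derivative along the geodesic flow, and define currents $T_k$ by
$$\la T_k,\omega\ra=\frac1{k!}\int_M\Big(\int_{S_xM}\mathcal L^k\omega\Big)\dd\Vol_g(x).$$
For $0\leq k\leq d$, set $C_{n,r,k}=0$ if $d-k$ is odd, and
\begin{equation}\label{e:const}
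C_{n,r,k}=\frac{(-1)^l\,(n-k-1)!\;\Gamma(\frac k2+1)}{2^{n-k-1}\,\pi^{n/2}\,\Gamma(\frac r2)\;l!}\qquad\text{if }d-k=2l.
\end{equation}
Finally, let $\kappa=0$ if $d$ is even and $\kappa=1$ if $d$ is odd.

\begin{theo}\label{t:equi}
There is $s=s(n)$ such that the following holds in the Sobolev space $H^{-s}$ of currents on $SM$. One has
\begin{equation}\label{e:mean}
\E N_\Lambda=C_{n,r,\kappa}\Big(\frac{\Lambda}{\sqrt{n+2}}\Big)^{n-\kappa}T_\kappa+O(\Lambda^{n-\kappa-1}),
\end{equation}
and, for every $1\leq p<\infty$,
\begin{equation}\label{e:mom}
\big(\E\|N_\Lambda-\E N_\Lambda\|_{H^{-s}}^p\big)^{1/p}=O(\Lambda^{\frac n2-\kappa}).
\end{equation}
Almost surely, for every $\delta>0$,
\begin{equation}\label{e:as}
N_\Lambda=C_{n,r,\kappa}\Big(\frac{\Lambda}{\sqrt{n+2}}\Big)^{n-\kappa}T_\kappa+O\big(\Lambda^{n-\kappa-1}+\Lambda^{\frac n2-\kappa+\delta}\big).
\end{equation}
\end{theo}

The leading term is never zero. For hypersurfaces,
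$$C_{n,1,0}=\frac{2(-1)^{\frac{n-1}2}}{\pi\Vol(\Sp^{n-1})}\quad(n\text{ odd}),\qquad C_{n,1,1}=\frac{(-1)^{\frac{n-2}2}}{\pi\Vol(\Sp^{n-2})}\quad(n\text{ even}).$$
For $n$ odd, \eqref{e:mean} is then the theorem of Dang and Rivi\`ere, up to orientation conventions, and \eqref{e:as} says that \emph{their formula holds almost surely, with the same remainder}. For $n$ even, the limit is a multiple of the derivative of their limit current along the geodesic flow.

We now turn to individual test forms. Call two of them \emph{equivalent} if they have the same integral over $N(Z)$ for every closed $d$-dimensional submanifold $Z$. Let $\cF^k$ be the ideal of forms generated by the $\pi^*\beta$, where $\beta$ is a $k$-form on $M$. Elements of $\cF^{d+1}$ vanish on every such $N(Z)$. So if $\omega$ is not equivalent to $0$, there is a largest $k\leq d$ such that $\omega$ is equivalent to an element of $\cF^k$. We call it the \emph{order} of $\omega$.

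\begin{theo}\label{t:clt}
Let $\omega$ be a test form which is not equivalent to $0$. Let $k$ be its order and let $\omega'\in\cF^k$ be equivalent to $\omega$. There is a constant $0<\sigma(\omega)<\infty$ such that
\begin{align*}
\E\la N_\Lambda,\omega\ra&=C_{n,r,k}\Big(\frac{\Lambda}{\sqrt{n+2}}\Big)^{n-k}\la T_k,\omega'\ra+O(\Lambda^{n-k-1}),\\
\Var\la N_\Lambda,\omega\ra&\sim\sigma(\omega)^2\Lambda^{n-2k}.
\end{align*}
Moreover, $\sigma(\omega)^{-1}\Lambda^{k-n/2}\la N_\Lambda-\E N_\Lambda,\omega\ra$ converges to a standard Gaussian variable, in law and with all moments.
\end{theo}

The constant $\sigma(\omega)^2$ is the integral over $M$ of a local expression, given in~\eqref{e:Q}.

\begin{rema}
A form with $\la T_\kappa,\omega\ra\neq0$ has order $\kappa$, so the exponent in~\eqref{e:mom} is optimal on every manifold. The remainder in~\eqref{e:mean} is optimal on the round sphere, where $\cH_\Lambda$ is constant on intervals of length about $1$.
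\end{rema}

By~\eqref{e:mom}, a deviation of the size of the leading term has probability $O(\Lambda^{-A})$ for every $A$. The theorem of Nazarov and Sodin on spherical harmonics~\cite{NS1} might suggest an exponential bound. This fails for smooth metrics, already in the setting of~\cite{DR}.

\begin{theo}\label{t:sharp}
Take $n=3$ and $r=1$. Let $\vartheta$ be a positive function with $\vartheta(\Lambda)=O(\Lambda^{-A})$ for every $A$. There are a smooth metric on $\mathbb T^3$ and a test form $\omega$ such that, for arbitrarily large $\Lambda$,
$$\PP\big(|\la N_\Lambda-\E N_\Lambda,\omega\ra|\geq\Lambda^4\big)\geq\vartheta(\Lambda).$$
\end{theo}

\subsection{Outline of the proof}
The cancellation for odd $d$ is deterministic: every test form is then equivalent to an element of $\cF^1$. After this reduction, the first term of the local Weyl law suffices to compute the mean.

To study fluctuations, we split off from $f_\Lambda$ a small independent field with rapidly decaying correlations. Averaging over it changes $\la N_\Lambda,\omega\ra$ by a sum of small, nearly independent terms. The average is the integral of a \emph{smooth} even function of the $2$-jet of the remaining field. For such an integral one only needs $L^2$ bounds on the covariance, and these follow from the orthogonality of eigenfunctions. Finally, a vanishing limiting variance forces the symbol of $\omega$ to vanish on convex $d$-spheres, which allows us to raise the order of $\omega$.

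\subsection{Applications to smooth valuations}
On closed submanifolds of positive codimension, a smooth valuation in the sense of Alesker~\cite{Al} has the form $Z\mapsto\la N(Z),\omega\ra$. Theorems~\ref{t:equi} and~\ref{t:clt} therefore apply to all of them. We single out two cases.

\begin{coro}\label{c:val}
There are positive constants $a_{n,r}$ and $b_{n,r}$, independent of $(M,g)$, such that
$$\Var\Vol_d(Z_\Lambda)\sim a_{n,r}\Vol_g(M)\Lambda^{2r-n}$$
and, when $d$ is even,
$$\Var\chi(Z_\Lambda)\sim b_{n,r}\Vol_g(M)\Lambda^n.$$
Both quantities satisfy the central limit theorem. If $d$ is even and $n\geq3$, then almost surely
$$\chi(Z_\Lambda)=C_{n,r,0}\Vol_g(M)\Big(\frac\Lambda{\sqrt{n+2}}\Big)^n+O(\Lambda^{n-1}).$$
\end{coro}

\subsection{Further questions}
Theorem~\ref{t:sharp} leaves open exponential concentration for analytic metrics, and for the Euler characteristic itself. We give no rate in the central limit theorem. We also do not treat narrow spectral windows, since our splitting needs a window of width comparable to $\Lambda$.

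\subsection{Organization of the article}
Section~\ref{s:prel} collects three preliminary results. Theorems~\ref{t:equi} and~\ref{t:clt} and Corollary~\ref{c:val} are proved in Section~\ref{s:proof}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. The spectral estimates (A1)--(A3) and Lemma~\ref{l:tight} are in the appendix.

\section{Preliminary results}\label{s:prel}

We need a criterion for raising the order of a test form, a Kac--Rice formula, and moment estimates at the scale of the wavelength.

\subsection{The symbol of a test form}
The Levi-Civita connection gives a splitting $T_{(x,v)}SM=T_xM\oplus v^\perp$. Accordingly $\omega=\sum_j\omega^{(j)}$, where $j$ is the horizontal degree, and $\omega\in\cF^k$ if and only if $\omega^{(j)}=0$ for $j<k$. The \emph{symbol} $\omega_x$ of $\omega\in\cF^k$ is the value of $\omega^{(k)}$ along $S_xM$. It is a form on $S_xM$ with values in $\bigwedge^kT_x^*M$, and we also view it as a translation invariant form on $T_xM\times S_xM$. The differential preserves $\cF^k$, and $(\dd\beta)_x=\dd(\beta_x)$.

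For a test form $\omega\in\cF^k$ and a convex body $K\subset T_xM$, let $\phi_x(K)$ be the integral of $\omega_x$ over the cycle of outer unit normals of $K$. This is a continuous translation invariant valuation, homogeneous of degree $k$. In normal coordinates at $x$, the geodesic flow sends $v\in S_xM$ to $(tv,v)$. The integral of $\omega$ over the image of $S_xM$ is thus $t^k\phi_x(B_x)+O(t^{k+1})$, where $B_x$ is the unit ball. Hence
\begin{equation}\label{e:Tk}
\la T_k,\omega\ra=\int_M\phi_x(B_x)\,\dd\Vol_g(x)\qquad(\omega\in\cF^k).
\end{equation}
In particular $T_k\neq0$ for $k\leq n-1$.

We call $\omega_x$ \emph{degenerate} if $\la N(\partial K),\omega_x\ra=0$ whenever $K$ is a smooth convex body of full dimension in a $(d+1)$-dimensional subspace of $T_xM$, with relative boundary $\partial K$. The next lemma adapts Alesker's description of the filtration on smooth valuations~\cite{Al} to submanifolds of fixed dimension.

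\begin{lemm}\label{l:order}
Let $0\leq k\leq d$.
\begin{enumerate}
\item A test form in $\cF^k$ whose symbols are all degenerate is equivalent to an element of $\cF^{k+1}$.
\item If $d$ is odd, every test form $\omega$ is equivalent to some $\omega'\in\cF^1$ with $\la T_1,\omega'\ra=\la T_1,\omega\ra$ and $\|\omega'\|_{C^1}\leq C\|\omega\|_{C^m}$, where $m=m(n)$.
\end{enumerate}
\end{lemm}

We use two known results.
\begin{itemize}
\item (Klain~\cite{Kl}, Schneider~\cite{Sc}.) A continuous translation invariant valuation on $\R^m$ which vanishes on convex bodies with empty interior is the sum of valuations homogeneous of degrees $m$ and $m-1$.
\item (Bernig--Br\"ocker~\cite{BB}.) Let $\alpha$ be the contact form and $\eta$ a test form on $\R^n\times\Sp^{n-1}$. If $\eta$ defines the zero valuation on convex bodies, then its Rumin differential $\dd(\eta+\alpha\wedge\xi)$ vanishes. Here $\alpha\wedge\xi$ is the unique multiple of $\alpha$ for which this differential is a multiple of $\alpha$. It is obtained from $\eta$ by a differential operator commuting with contact transformations.
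\end{itemize}

\begin{proof}
The map $a(x,v)=(x,-v)$ acts on the orientation of $N(Z)$ by $(-1)^r$. So $\omega$ is equivalent to $\omega^+=\frac12(\omega+(-1)^ra^*\omega)$, and likewise for the symbols.

(1) We may assume $\omega=\omega^+$. Let $K$ be as above, spanning a subspace $E$. Its cycle of outer normals consists of the outward half of $N(\partial K)$ and of $K\times S(E^\perp)$. The symbol vanishes on the latter piece, since $k<d+1$. The map $a$ exchanges the two halves of $N(\partial K)$, so
$$2\phi_x(K)=\la N(\partial K),\omega_x\ra=0.$$
By continuity, $\phi_x$ vanishes on all bodies of dimension at most $d+1$. We apply the Klain--Schneider theorem successively in subspaces of dimension $m=d+2,\dots,n$. As $k\leq m-2$, we get $\phi_x=0$.

If $k=0$, this means $\int_{S_xM}\omega=0$, so $\omega_x$ is exact on $S_xM$. If $k\geq1$, then $\omega_x+\alpha\wedge\xi_x$ is closed by the Bernig--Br\"ocker theorem. The correction is smooth in $x$. It is translation invariant and of horizontal degree $k$, because translations and dilations are contact transformations. It is therefore the symbol of a multiple of the contact form of $SM$. Such a multiple vanishes on every $N(Z)$, so we may assume that all $\omega_x$ are closed.

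For $k=n-1$, this gives $\omega=\pi^*\beta$. Since then $r=1$, we have $\omega^+=0$ and we are done. For $1\leq k\leq n-2$, the symbols are exact because $H^{n-1-k}(\Sp^{n-1})=0$. Thus for all $k\leq n-2$, the Green operator of the round sphere provides primitives $\beta_x$ of $\omega_x$ which are smooth in $x$. They form the symbol of some $\beta\in\cF^k$. The form $\omega-\dd\beta$ lies in $\cF^{k+1}$, and is equivalent to $\omega$ by Stokes' theorem.

(2) The map $a$ has degree $(-1)^n$ on the fibers and reverses the geodesic flow. Since $n+r$ is odd, $\omega^+$ has vanishing fiber integrals and $\la T_1,\omega^+\ra=\la T_1,\omega\ra$. Take $\omega'=\omega^+-\dd\beta$ as in the case $k=0$. The current $T_1$ vanishes on exact forms, and the norm bound follows from the continuity of the Green operator.
\end{proof}

\subsection{Rescaling and the Kac--Rice formula}
Until the end of Section~\ref{s:proof}, lengths, volumes and derivatives refer to $M_\Lambda=(M,\Lambda^2g)$, except for $\dd\Vol_g$ and the norms of $\omega$. Balls of radius $R$ have volume $O(R^n)$, and the total volume is $\Lambda^n\Vol_g(M)$. Set $P=\Lambda^{-1}\sqrt{-\Delta_g}$ and $f=\Lambda^{-n/2}f_\Lambda$. The components of $f$ have covariance operator $\mathbf 1_{[0,1]}(P)$ on $L^2(M_\Lambda)$.

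A positive orthonormal frame at $x$ identifies the jet $jf(x)=(f,\nabla f,\nabla^2f)(x)$ with an element $(u_0,u_1,u_2)$ of a fixed vector space $J$. By (A1), its covariance is
\begin{equation}\label{e:Sigma}
\Sigma_x=\Sigma_\infty+O(\Lambda^{-1}).
\end{equation}
Here $\Sigma_\infty$ is the jet covariance of the stationary field whose components are independent with spectral density $(2\pi)^{-n}\mathbf 1_{|\xi|\leq1}$. It is positive definite, since no nonzero polynomial vanishes on a ball. In the same frame, for $\omega\in\cF^k$, the value of $\Lambda^k\omega$ along the fiber is
\begin{equation}\label{e:eta}
\eta_x=\sum_{j\geq k}\Lambda^{k-j}\omega^{(j)}_x=\omega_x+O(\Lambda^{-1}\|\omega\|_{C^0}).
\end{equation}

Suppose that $u_1:\R^n\to\R^r$ is onto, and write $\varsigma(u_1)$ for its least singular value. For a unit vector $v\perp\ker u_1$, let $t\in\R^r$ solve $u_1^*t=v$. Let $A_v$ be the symmetric endomorphism of $\ker u_1$ defined by the bilinear form $t\cdot u_2$. Complete $v$ to a positive orthonormal basis $(v,v_1,\dots,v_{n-1})$ with $v_1,\dots,v_d\in\ker u_1$. For a translation invariant test form $\eta$, set
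\begin{equation}\label{e:Phi}
\Phi_\eta(u_1,u_2)=\Jac(u_1)\int_{S((\ker u_1)^\perp)}\eta_v\big((v_i,A_vv_i)_{i\leq d},(0,v_i)_{i>d}\big)\,\dd v,
\end{equation}
where $\Jac(u_1)=\det(u_1u_1^*)^{1/2}$. When $(0,u_1,u_2)$ is the jet of a map defining $Z$, the arguments of $\eta_v$ form a positive basis of $T_{(x,v)}N(Z)$. Therefore
\begin{equation}\label{e:local}
\la N(f^{-1}(0)),\Lambda^k\omega\ra=\int_{f^{-1}(0)}\frac{\Phi_{\eta_x}(\nabla f,\nabla^2f)}{\Jac(\nabla f)}\,\dd\Vol_d(x).
\end{equation}

The function $\Phi_\eta$ is even and positively homogeneous of degree $r$, and
$$|\Phi_\eta|\leq C\|\eta\|_\infty|u_1|^r\big(1+|u_2|/\varsigma(u_1)\big)^d.$$
If $\varsigma(u_1)\leq\delta$, some row of $u_1$ lies within $\sqrt r\,\delta$ of the span of the others. For a standard Gaussian matrix, this gives
\begin{equation}\label{e:sing}
\PP(\varsigma(u_1)\leq\delta)\leq C\delta^{d+1}.
\end{equation}
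So $\Phi_\eta$ is locally integrable, and $\int_{|u|\leq R}|\Phi_\eta|$ grows polynomially in $R$.

Let $p_\Sigma$ be the centered Gaussian density on $J$ with covariance $\Sigma>0$, and put
$$G(\eta,\Sigma;w)=\int\Phi_\eta(u_1,u_2)\,p_\Sigma\big((0,u_1,u_2)-w\big)\,\dd u_1\dd u_2 .$$
This function is linear in $\eta$, and even and entire in $w$. For real $w$, each of its derivatives in $(\Sigma,w)$ is bounded by $C\|\eta\|_\infty(1+|w|)^C$, locally uniformly in $\Sigma$. If $U$ is a centered Gaussian vector with covariance $\Sigma'$ and $t>0$, then
\begin{equation}\label{e:G}
\E\,G(\eta,\Sigma;w+U)=G(\eta,\Sigma+\Sigma';w),\qquad G(\eta,\Sigma;tw)=G(\eta,t^{-2}\Sigma;w).
\end{equation}

Let $b$ be a smooth deterministic map, and let $F$ be a centered Gaussian element of $\cH_\Lambda^r$ with jet covariances $\Sigma^F_x>0$. The Kac--Rice formula~\cite[Ch.~6]{AW}, applied to~\eqref{e:local}, reads
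\begin{equation}\label{e:KR}
\E\la N((b+F)^{-1}(0)),\Lambda^k\omega\ra=\int_{M_\Lambda}G(\eta_x,\Sigma_x^F;jb(x))\,\dd x.
\end{equation}

\subsection{Moments and stability at the wavelength}
We work in normal coordinates of $M_\Lambda$ with an arbitrary center, and set $Q=[-2,2]^n$. Identifying cotangent rays with points of $\Sp^{n-1}$ turns $N(Z)$ into the Euclidean unit normal bundle. Let $\zeta$ be a test form on $\R^n\times\Sp^{n-1}$ supported over $[-1,1]^n$, with $\|\zeta\|_{C^1}\leq1$, and put $Y(u)=\la N(u^{-1}(0)),\zeta\ra$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{lemm}\label{l:stab}
Let $f'$ be a random field with the same law as $f$, on the same probability space. For every $1\leq p<\infty$ there are $C,c>0$, independent of $\Lambda$, the center, $\zeta$ and the joint law, such that
$$\|Y(f)\|_p\leq C,\qquad\|Y(f)-Y(f')\|_p\leq C\big(\E\|f-f'\|_{C^2(Q)}\big)^c.$$
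\end{lemm}

The proof combines quantitative transversality, as in~\cite{NS2}, with Yomdin's method of polynomial approximation~\cite{Yo}.

\begin{proof}
Set
$$\tau(u)=\min_Q\big(|u|+\varsigma(\dd u)\big),\qquad\Theta(u)=1+\|u\|_{C^2(Q)}+\tau(u)^{-1}.$$
By (A1) and the Sobolev inequality, $\|f\|_{C^m(2Q)}$ has uniformly bounded moments of all orders, for each $m$.

\emph{Step 1.} There is $a=a(n)\geq1$ such that
\begin{equation}\label{e:lip}
\|u-u'\|_{C^2(Q)}\leq\frac1{4\Theta(u)}\quad\Longrightarrow\quad|Y(u)-Y(u')|\leq C\Theta(u)^a\|u-u'\|_{C^2(Q)}.
\end{equation}
Indeed, write $\Theta=\Theta(u)$ and $u_t=u+t(u'-u)$. Then $\Theta(u_t)\leq2\Theta$ for $0\leq t\leq1$, and the second fundamental form of $Z_t=u_t^{-1}(0)$ is $O(\Theta^2)$. By the implicit function theorem, $Z_t$ is contained in a $1$-Lipschitz graph in each ball of radius $c\Theta^{-2}$. Hence the volume of $N(Z_t)$ over $[-1,1]^n$ is polynomially bounded in $\Theta$.

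The family $Z_t$ is transported by the vector field
$$V_t=-\dd u_t^*(\dd u_t\dd u_t^*)^{-1}(u'-u),$$
and $N(Z_t)$ by its lift $\tilde V_t$ to cotangent rays. On $N(Z_t)$ we have $|\tilde V_t|\leq C(|V_t|+|\dd V_t|)$, which is at most $\|u-u'\|_{C^2(Q)}$ times a polynomial in $\Theta$. The formulas of Cartan and Stokes give
$$\frac{\dd}{\dd t}Y(u_t)=\int_{N(Z_t)}\iota_{\tilde V_t}\dd\zeta,$$
and \eqref{e:lip} follows.

\emph{Step 2.} By (A1) and~\eqref{e:sing}, at each point of $Q$ the event $|f|+\varsigma(\dd f)\leq3\delta$ has probability at most $C\delta^{r+d+1}=C\delta^{n+1}$. If $\tau(f)\leq\delta\leq1$ and $\|f\|_{C^2(Q)}\leq L$ with $L\geq1$, this inequality holds on a set of volume at least $c(\delta/L)^n$. Markov's inequality gives
$$\PP(\tau(f)\leq\delta)\leq CL^n\delta+C/L.$$
Choosing $L=\delta^{-1/(n+1)}$, we obtain
\begin{equation}\label{e:Theta}
\PP(\Theta(f)>t)\leq Ct^{-1/(n+1)}.
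\end{equation}

\emph{Step 3.} Let $\Pi$ be a polynomial map of degree at most $D$ with $\tau(\Pi)>0$. Over $Q$, its conormal cycle is the subset of $\R^{2n}$ defined by
$$\Pi=0,\qquad|v|^2=1,\qquad v\wedge\nabla\Pi_1\wedge\dots\wedge\nabla\Pi_r=0.$$
By Milnor's bound~\cite{Mi}, the intersection of this algebraic set with an affine subspace has $O(D^{2n})$ connected components. Crofton's formula then gives $|Y(\Pi)|\leq CD^{2n}$.

By Jackson's theorem~\cite{BBL}, for all $m$ and $D\geq1$ there is $\Pi$ of degree at most $D$ with
$$\|f-\Pi\|_{C^2(Q)}\leq C_mD^{-m}\|f\|_{C^{m+2}(2Q)}.$$
Take the least $D$ for which the right side is at most $\Theta(f)^{-a}/4$. By~\eqref{e:lip},
$$|Y(f)|\leq C_m\Big(\Theta(f)^a\big(1+\|f\|_{C^{m+2}(2Q)}\big)\Big)^{2n/m}.$$
For $m$ large in terms of $p$, \eqref{e:Theta} yields $\|Y(f)\|_p\leq C$.

\emph{Step 4.} Let $\delta=\E\|f-f'\|_{C^2(Q)}$. We may assume $0<\delta\leq1$. Outside an event of probability $O(\delta^c)$, we have $4\Theta(f)\leq\delta^{-1/(4a)}$ and $\|f-f'\|_{C^2(Q)}\leq\delta^{1/2}$. There, \eqref{e:lip} gives $|Y(f)-Y(f')|\leq C\delta^{1/4}$. On the exceptional event, use the Cauchy--Schwarz inequality and Step~3 with exponent $2p$.
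\end{proof}

\section{Proof of Theorems~\ref{t:equi} and~\ref{t:clt}}\label{s:proof}

Both theorems will follow from the next statement.

\begin{prop}\label{p:main}
Let $0\leq k\leq d$, let $\omega\in\cF^k$ be a test form with $\|\omega\|_{C^1}\leq1$, and set $X=\Lambda^k\la N_\Lambda,\omega\ra$.
\begin{enumerate}
\item $\E X=C_{n,r,k}(n+2)^{-\frac{n-k}2}\la T_k,\omega\ra\Lambda^n+O(\Lambda^{n-1})$, uniformly in $\omega$.
\item $\|X-\E X\|_p\leq C_p\Lambda^{n/2}$ for every $p<\infty$, uniformly in $\omega$.
\item $\Lambda^{-n/2}(X-\E X)$ converges, in law and with all moments, to a centered Gaussian variable of variance $\int_M\cQ_0(\omega_x)\,\dd\Vol_g(x)<\infty$, with $\cQ_0$ defined in~\eqref{e:Q}.
\item If $\cQ_0(\omega_x)=0$, then $\omega_x$ is degenerate.
\end{enumerate}
\end{prop}

\subsection{The expectation}
By~\eqref{e:KR}, \eqref{e:Sigma} and~\eqref{e:eta},
$$\E X=\Lambda^n\int_MG(\omega_x,\Sigma_\infty;0)\,\dd\Vol_g(x)+O(\Lambda^{n-1}).$$
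By~\eqref{e:G}, we may rescale $\Sigma_\infty$ so that $u_0$ is standard. Put $\lambda=(n+2)^{-1/2}$. Then $u_1/\lambda$ is a standard Gaussian matrix, independent of $(u_0,u_2)$. Given $u_0=0$, the $r$ components of $u_2$ are independent centered symmetric matrices $H$ with
$$\E H_{ij}H_{i'j'}=S_{iji'j'}-\lambda^4\delta_{ij}\delta_{i'j'},$$
where $S$ is totally symmetric.

For $\eta=\omega_x$, the integrand in~\eqref{e:Phi} is a linear combination of minors of order $d-k$ of $A_v$. Given $u_1$, the matrix $A_v$ has the law of $|t|H$ restricted to $\ker u_1$. We compute the mean of a minor by Wick's formula, as in~\cite{AT,Le}. Each covariance is antisymmetrized in its two column indices, which removes $S$. The result is therefore the same as for the matrix $i\lambda^2|t|\gamma\,\mathrm{Id}$, with $\gamma$ a standard Gaussian variable. It vanishes when $d-k$ is odd. When $d-k=2l$, the mean of the integrand is
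$$(-\lambda^4)^l\frac{(2l)!}{2^ll!}\,|t|^{2l}\;\eta_v\big((v_i,v_i)_{i\leq d},(0,v_i)_{i>d}\big).$$

By rotation invariance of $u_1$, we may replace the last factor by its average over positive orthonormal bases. This average is $\binom dk\beta$, where $\beta$ is the average of $\eta_v((v_i,0)_{i\leq k},(0,v_i)_{i>k})$. The same expansion with $n-1$ in place of $d$ gives
$$\phi_x(B_x)=\Vol(\Sp^{n-1})\binom{n-1}k\beta.$$

It remains to compute $I=\E\big[\Jac(u_1)\int|t|^{2l}\dd v\big]$. Substitute $v=u_1^*y/|u_1^*y|$ with $y\in\Sp^{r-1}$. Then $|t|=|u_1^*y|^{-1}$ and $\dd v=\Jac(u_1)|u_1^*y|^{-r}\dd y$. By the Gram--Schmidt process, $\Jac(u_1/\lambda)^2$ is a product of independent chi-square variables with $n,n-1,\dots,d+1$ degrees of freedom, the first being $|u_1^*y/\lambda|^2$. Since $r+2l=n-k$,
$$I=\lambda^{r-2l}\Vol(\Sp^{r-1})\frac{(n-1)!}{d!}\,2^{1-\frac{n-k}2}\frac{\Gamma(\frac k2+1)}{\Gamma(\frac n2)}.$$
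Collecting the factors, we find
$$G(\omega_x,\Sigma_\infty;0)=(2\pi)^{-r/2}(-\lambda^4)^l\frac{(2l)!}{2^ll!}\binom dk\beta I=C_{n,r,k}\,\lambda^{n-k}\phi_x(B_x).$$
Together with~\eqref{e:Tk}, this proves (1).

\subsection{Averaging over a short-range component}
Fix an even function $\psi\in C_c^\infty((-1,1))$ with $0\leq\psi\leq1$ and $\psi=1$ near $0$. For $0\leq\eps\leq\frac12$, set $m_\eps=\mathbf 1_{[0,1]}-\eps^2\psi^2$ on $[0,\infty)$. Let $W$ and $W'$ be independent $\R^r$-valued white noises on $M_\Lambda$. The proposition only concerns the law of $f$, so we may take
$$f=\eps\psi(P)W+f^\eps,\qquad f^\eps=\sqrt{m_\eps}(P)W'.$$
For $\eps>0$, let $X^\eps=\E[X\mid W']$.

\begin{lemm}\label{l:avg}
For every $2\leq p<\infty$ there are $C,c>0$, independent of $\eps$, $\Lambda$ and $\omega$, such that $\|X-X^\eps\|_p\leq C\eps^c\Lambda^{n/2}$.
\end{lemm}

The proof resamples the white noise, a device used for nodal statistics in~\cite{BMM}.

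\begin{proof}
Take a maximal $\frac12$-separated set $(x_i)$ in $M_\Lambda$. It has $O(\Lambda^n)$ points. A partition of unity subordinate to the balls $B(x_i,1)$, with bounded derivatives, gives $X=\sum_iY_i$. Since $\omega\in\cF^k$, the form $\Lambda^k\omega$ has bounded $C^1$ norm in normal coordinates of $M_\Lambda$. So Lemma~\ref{l:stab} applies to each $Y_i$.

For an integer $R\geq0$, let $Y_{i,R}$ be the conditional expectation of $Y_i$ given $W'$ and the restriction of $W$ to $B(x_i,R)$. Let $f'$ be obtained from $f$ by replacing $W$ with an independent copy outside this ball. It has the law of $f$, and $Y_{i,R}=\E[Y_i(f')\mid W,W']$. If $K_\psi$ is the kernel of $\psi(P)$, then
$$\E|\partial^\alpha(f-f')(z)|^2=2r\eps^2\int_{\dist(x_i,y)\geq R}|\partial_z^\alpha K_\psi(z,y)|^2\dd y.$$
By (A2) and the Sobolev inequality, $\E\|f-f'\|_{C^2(Q)}\leq C_A\eps(1+R)^{-A}$ for every $A$. Jensen's inequality and Lemma~\ref{l:stab}, with $A$ large, give
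$$\|Y_i-Y_{i,R}\|_p\leq\|Y_i(f)-Y_i(f')\|_p\leq C\eps^c(1+R)^{-n-2}.$$

Set $D_{i,R}=Y_{i,R+1}-Y_{i,R}$, so that $X-X^\eps=\sum_{R\geq0}\sum_iD_{i,R}$. For fixed $R$, divide the indices into $O((1+R)^n)$ classes in each of which the balls $B(x_i,R+1)$ are disjoint. Within a class, the $D_{i,R}$ are centered and independent given $W'$, and so they are martingale differences. By Burkholder's inequality, the $L^p$ norm of their sum is at most $C_p(\sum_i\|D_{i,R}\|_p^2)^{1/2}$. Hence
$$\Big\|\sum_iD_{i,R}\Big\|_p\leq C\eps^c\Lambda^{n/2}(1+R)^{-2},$$
which is summable in $R$.
\end{proof}

Let $\Sigma_x^\psi$ be the jet covariance of $\psi(P)W$. By (A1), it converges uniformly to a positive definite matrix. Formula~\eqref{e:KR} gives
\begin{equation}\label{e:Xeps}
X^\eps=\int_{M_\Lambda}G_x(U_x)\,\dd x,\qquad G_x=G(\eta_x,\eps^2\Sigma_x^\psi;\cdot\,),\quad U_x=jf^\eps(x).
\end{equation}
For fixed $\eps$, the variables $G_x(U_x)$ and $\dd G_x(U_x)$ have uniformly bounded moments of all orders.

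View $X^\eps$ as a smooth function of the projection of $W'$ on $\cH_\Lambda^r$, which is a standard Gaussian vector. Its derivative in a direction $h$ is $\int\dd G_x(U_x)\cdot j(\sqrt{m_\eps}(P)h)(x)\,\dd x$. By (A3), its gradient satisfies
$$|\nabla X^\eps|^2\leq C\int_{M_\Lambda}|\dd G_x(U_x)|^2\dd x.$$
For $p\geq2$, the Gaussian Poincar\'e inequality in $L^p$~\cite{Pi} and Minkowski's inequality give
$$\|X^\eps-\E X^\eps\|_p\leq C_p\big\||\nabla X^\eps|\big\|_p\leq C_{p,\eps}\Lambda^{n/2}.$$
Taking $\eps=\frac12$ and using Lemma~\ref{l:avg}, we obtain (2).

\subsection{The central limit theorem}
Fix $\eps>0$; constants may now depend on it. We follow the chaos proof of the Breuer--Major theorem~\cite[Ch.~7]{NP}. Let $C(x,y)=\E[U_x\otimes U_y]$ and $\rho(x,y)=|C(x,y)|$. By Lemma~\ref{l:tight},
\begin{equation}\label{e:rho}
\rho\leq C,\qquad\sup_x\int\rho(x,y)^2\dd y\leq C,\qquad\lim_{R\to\infty}\limsup_{\Lambda\to\infty}\,\sup_x\int_{\dist(x,y)>R}\rho(x,y)^2\dd y=0.
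\end{equation}

The projection of $G_x(U_x)$ on the $q$-th Wiener chaos is the Wick polynomial
$$G_{x,q}=\frac1{q!}\,a_{q,x}\big(\mathopen:U_x^{\otimes q}\mathclose:\big),\qquad a_{q,x}=\E\,D^qG_x(U_x)=D_w^qG(\eta_x,\Sigma_x;0),$$
where we used~\eqref{e:G}. It vanishes for odd $q$. Moreover,
\begin{equation}\label{e:cov}
\E\,G_{x,q}G_{y,q}=\frac1{q!}\la a_{q,x},C(x,y)^{\otimes q}a_{q,y}\ra .
\end{equation}
Set $X_q=\Lambda^{-n/2}\int G_{x,q}\,\dd x$. By~\cite[Thm.~6.3.1]{NP}, the sum $\sum_{q\geq2}X_q$ is asymptotically Gaussian under three conditions: its tails are uniformly small in $L^2$, each $\Var X_q$ converges, and the nontrivial contractions of the kernel of each $X_q$ tend to $0$. The limiting variance is then $\sum_q\lim\Var X_q$.

\subsubsection*{Tails}
The covariances of the $U_x$ are uniformly positive definite. Once $U_x$ and $U_y$ are standardized, their cross-covariance has operator norm at most $\min(1,C\rho)$. So, for $q\geq2$ and with $C$ independent of $q$,
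$$|\E\,G_{x,q}G_{y,q}|\leq C\rho(x,y)^2\|G_{x,q}\|_2\|G_{y,q}\|_2.$$
Also $\sum_qq\|G_{x,q}\|_2^2\leq C\,\E|\dd G_x(U_x)|^2\leq C$. With~\eqref{e:rho}, this gives $\sum_{q>q_0}\Var X_q\leq C/q_0$.

\subsubsection*{Variances}
Put $a_q(\eta)=D^q_wG(\eta,\Sigma_\infty;0)$. Let $\mathbf e_b(\xi)$, for $1\leq b\leq r$, be the jet at $0$ of $e^{i\xi\cdot z}$ times the $b$-th basis vector of $\R^r$. Let $\hat a_q(\eta;\xi_1,\dots,\xi_q)$ be the tensor with entries
$$a_q(\eta)\big(\mathbf e_{b_1}(\xi_1),\dots,\mathbf e_{b_q}(\xi_q)\big).$$
It is a polynomial in the $\xi_i$.

Fix $x\in M$ and $z\in\R^n$, and let $y=\exp_xz$ in $M_\Lambda$. By (A1) and the continuity of $\omega$, the covariance~\eqref{e:cov} converges to
$$\frac{(2\pi)^{-nq}}{q!}\int e^{-iz\cdot(\xi_1+\dots+\xi_q)}|\hat a_q(\omega_x;\xi)|^2\prod_im_\eps(|\xi_i|)\,\dd\xi.$$
By~\eqref{e:rho}, this limit is integrable in $z$, and we may pass to the limit in the integral over $y$ and then over $x$. Fourier inversion yields
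$$\sum_{q\geq2}\lim_{\Lambda\to\infty}\Var X_q=\sigma_\eps^2:=\int_M\cQ_\eps(\omega_x)\,\dd\Vol_g(x),$$
where
\begin{equation}\label{e:Q}
\cQ_\eps(\eta)=\sum_{q\geq2}\frac{(2\pi)^{-n(q-1)}}{q!}\int_{\xi_1+\dots+\xi_q=0}|\hat a_q(\eta;\xi)|^2\prod_{i=1}^qm_\eps(|\xi_i|)\,\dd\xi_1\cdots\dd\xi_{q-1}.
\end{equation}
For stationary fields, this spectral form of the variance appears in~\cite{Ga2}.

\subsubsection*{Contractions}
Since $\rho$ is bounded, the squared norm of a contraction of order $1,\dots,q-1$ of the kernel of $X_q$ is at most
$$C_q\Lambda^{-2n}\int\rho(x,y)\rho(y,y')\rho(y',x')\rho(x',x)\leq C_q\Lambda^{-2n}\|\mathcal R\|_{\rm op}^2\|\mathcal R\|_{\rm HS}^2,$$
where $\mathcal R$ is the operator with kernel $\rho$. By~\eqref{e:rho}, $\|\mathcal R\|^2_{\rm HS}=O(\Lambda^n)$. Schur's test and the Cauchy--Schwarz inequality give, for every $R$,
$$\|\mathcal R\|_{\rm op}\leq CR^n+C\Lambda^{n/2}\sup_x\Big(\int_{\dist(x,y)>R}\rho(x,y)^2\dd y\Big)^{1/2}.$$
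Thus $\|\mathcal R\|_{\rm op}=o(\Lambda^{n/2})$, and the contractions tend to $0$.

\smallskip
We have shown that $\Lambda^{-n/2}(X^\eps-\E X)$ is asymptotically Gaussian with variance $\sigma_\eps^2$. As $\eps\downarrow0$, $\sigma_\eps^2$ increases to $\sigma_0^2$ by monotone convergence. This limit is finite by (2), since $\Var X^\eps\leq\Var X$. Lemma~\ref{l:avg} transfers the convergence in law to $X$, and (2) gives the convergence of moments. This proves (3).

\subsection{Positivity of the variance}
Suppose that $\cQ_0(\eta)=0$, and write $G=G(\eta,\Sigma_\infty;\cdot\,)$. For $q\geq2$, the polynomial $\hat a_q$ vanishes on a nonempty open subset of the space $\{\xi_1+\dots+\xi_q=0\}$, hence on all of it. Also $\hat a_1=0$, since $G$ is even.

Let $h=c+u$, where $c\in\R^r\setminus\{0\}$ and $u\in C_c^\infty(\R^n,\R^r)$, and assume that $0$ is a regular value of $h$. Expand $a_q(jh(z)^{\otimes q})-a_q(jc^{\otimes q})$ by multilinearity. Every term contains a factor $ju(z)$. By Fourier inversion, its integral in $z$ only involves values of $\hat a_q$ at frequencies with sum $0$, the factors $jc$ carrying the frequency $0$. So this integral vanishes. Let $B$ be a closed ball containing the support of $u$ in its interior. Summing the Taylor series of the entire function $G$, we get
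\begin{equation}\label{e:null}
\int_BG(t\,jh(z))\,\dd z=\Vol(B)\,G(t\,jc)\qquad\text{for all }t>0.
\end{equation}

We let $t\to\infty$, using the second identity in~\eqref{e:G}. The right side tends to $0$, since $c\neq0$. For the left side, let $Z=h^{-1}(0)$. Take a smooth cutoff $\varphi(u_1,u_2)$, compactly supported in $\{u_1\text{ onto}\}$ and equal to $1$ near $(\nabla h,\nabla^2h)(Z)$. The compact set $jh(B)$ is at positive distance from $\{0\}\times\operatorname{supp}(1-\varphi)$, so the contribution of $(1-\varphi)\Phi_\eta$ tends to $0$. The function $\varphi\Phi_\eta$ is bounded and continuous, and it contributes
$$\int_B\int(\varphi\Phi_\eta)\Big(\nabla h+\frac{w_1}t,\nabla^2h+\frac{w_2}t\Big)\,t^r\,p_{\Sigma_\infty}(-th,w_1,w_2)\,\dd w_1\dd w_2\,\dd z.$$
By the coarea formula near $Z$ and dominated convergence, this tends to
$$\int_Z\frac{\Phi_\eta(\nabla h,\nabla^2h)}{\Jac(\nabla h)}\,\dd\Vol_d=\la N(Z),\eta\ra.$$
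Thus~\eqref{e:null} forces $\la N(Z),\eta\ra=0$.

Now let $K$ be a smooth convex body in a $(d+1)$-dimensional subspace $E$, and write $z=(z',z'')\in E\oplus E^\perp$, with $E^\perp\simeq\R^{r-1}$. Choose a smooth defining function $h_0$ for $K$ in $E$, negative inside and tending to $+\infty$. Choose a smooth nondecreasing function $\theta$ with $\theta(t)=t$ near $0$ and $\theta=1$ on $[1,\infty)$. Set
$$h_1(z)=\theta\big(h_0(z')+|z''|^2\big),\qquad h(z)=\big(h_1(z),\varphi_1(z)z''\big),$$
where $\varphi_1\in C_c^\infty(\R^n)$ equals $1$ near $\{h_1=0\}$. Then $h=(1,0)$ outside a compact set, and $\partial K$ is its regular zero set. Hence $\la N(\partial K),\eta\ra=0$. This proves (4) and completes the proof of Proposition~\ref{p:main}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Apply Proposition~\ref{p:main} to a multiple of $\omega'$. By Lemma~\ref{l:order} and the maximality of $k$, the symbol $\omega'_x$ is nondegenerate at some point, hence on an open set. By (4), the limiting variance is positive.
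\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equi}]
Use parts (1) and (2) of Proposition~\ref{p:main} with $k=\kappa$, after applying Lemma~\ref{l:order}(2) if $d$ is odd. This gives~\eqref{e:mean} and~\eqref{e:mom} for the pairing with any $\omega$, with constants proportional to $\|\omega\|_{C^m}$.

Let $(\omega_i)$ be an orthonormal basis of eigenforms of the Hodge Laplacian on $SM$, with eigenvalues $\mu_i$. Then
$$\|T\|_{H^{-s}}^2=\sum_i(1+\mu_i)^{-s}\la T,\omega_i\ra^2.$$
For $s$ large in terms of $n$, the series $\sum_i(1+\mu_i)^{-s}\|\omega_i\|_{C^m}^2$ converges. So~\eqref{e:mean} follows by summation, and~\eqref{e:mom} by Minkowski's inequality.

Finally, $\lambda_j\geq cj^{1/n}$ for $j\geq2$. By~\eqref{e:mom} with $p$ large and the Borel--Cantelli lemma, almost surely $\|N_\Lambda-\E N_\Lambda\|_{H^{-s}}=O(\Lambda^{n/2-\kappa+\delta})$ along $\Lambda=\lambda_j$. The current $N_\Lambda$ is constant between consecutive eigenvalues and the exponent is positive, so this holds for all $\Lambda$. With~\eqref{e:mean}, it gives~\eqref{e:as}.
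\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:val}]
By Chern's theorem~\cite{Ch}, $\chi(Z)=\la N(Z),\omega\ra$ for a test form $\omega$ whose restriction to each fiber is the normalized volume form. Its symbol in degree $0$ takes the value $\chi(\Sp^d)=2$ on $N(\partial K)$ when $d$ is even.

For the volume, let $\theta_i$ and $\theta_i'$ be the horizontal and vertical coordinates along a positive orthonormal basis of $v^\perp$. Let $\omega\in\cF^d$ be the coefficient of $t^d$ in $\bigwedge_i(t\theta_i+\theta_i')$. By~\eqref{e:Phi}, $\la N(Z),\omega\ra=\Vol(\Sp^{r-1})\Vol_d(Z)$.

In both cases the symbol is nondegenerate and, in an orthonormal frame, independent of $x$ and of $(M,g)$. Proposition~\ref{p:main} and~\eqref{e:as} give the result.
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

We build a metric for which $\cH_1$ contains functions with very many small nodal spheres. The idea of prescribing an oscillating eigenfunction of a Liouville metric comes from Buhovsky, Logunov and Sodin~\cite{BLS} and from B\'erard, Charron and Helffer~\cite{BCH}. We then bound from below the probability that $f_\Lambda$ reproduces these spheres. No rescaling is used here, and constants are independent of $j$.

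\subsection{The metric}
Choose $\Lambda_j\geq2^j$ with $\vartheta(\Lambda_j)\leq\Lambda_j^{-j^9}$, and set
$$x_j=2^{-j},\qquad\rho_j=\Lambda_j^{-2},\qquad L_j=\Lambda_j^j,\qquad b_j=\Lambda_j^{-j^2}.$$
Fix $\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. On $\R/2\pi\mathbb Z$, define
$$\nu(x)=\sum_{j\geq j_0}b_j\,\varphi\Big(\frac{x-x_j}{\rho_j}\Big)\cos\big(L_j(x-x_j)\big).$$
The $j$-th term has $C^m$ norm $O_m(\Lambda_j^{-j(j-m)})$, so $\nu$ is smooth. For $j_0$ large, the supports are disjoint, $|\nu|\leq\frac14$, and $w=1-\nu''/(1+\nu)$ takes values in $[\frac12,2]$. On $(\R/2\pi\mathbb Z)^3$, take
$$g=w(x)(\dd x^2+\dd y^2)+\dd z^2,\qquad\Delta_g=w^{-1}(\partial_x^2+\partial_y^2)+\partial_z^2.$$
Both $(1+\nu(x))\cos y$ and $\cos z$ are eigenfunctions with eigenvalue $1$. So
$$h_j=(1+\nu(x))\cos y+\cos z-2-b_j/2$$
belongs to $\cH_1$ and has bounded $L^2$ norm. Let $Q_j$ be the cube with center $(x_j,0,0)$ and half-side $\rho_j$, and consider the event
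$$E_j=\big\{\|f_{\Lambda_j}-h_j\|_{C^2(Q_j)}\leq b_j/100\big\}.$$
From now on $j$ is large. We drop it from $\Lambda,\rho,L,b,h,Q$, and translate $x_j$ to $0$.

\subsection{The conormal cycle on $E_j$}
On $Q$ we have $\nu=b\cos Lx$, and
$$h\leq b\cos Lx-\frac b2-\frac{y^2+z^2}8.$$
Call \emph{boxes} the components of $Q\cap\{\cos Lx\geq\frac14\}$. In a box,
$$h_{xx}\leq-bL^2/8,\qquad h_{yy},h_{zz}\leq-\tfrac12,\qquad|h_{xy}|\leq bL,\qquad h_{xz}=h_{yz}=0.$$
So the Euclidean Hessian of $h$ is at most $-b\,\mathrm{Id}$ there.

On $E_j$, the function $f_\Lambda$ is therefore strictly concave in each box. Within $Q$, it is negative where $\cos Lx\leq\frac14$ or $\max(|y|,|z|)\geq\rho/2$, and positive where $\cos Lx=1$ and $y=z=0$. Hence $Z_\Lambda\cap Q$ has positive Euclidean Gauss curvature $\mathsf K$, and it contains at least $c\rho L$ closed convex surfaces lying in $\frac12Q$.

Identify cotangent rays with $\Sp^2$ by the flat coordinates, and let $\omega_j$ be $\Lambda^{-j/2}\varphi_j$ times the area form of $\Sp^2$. Here $\varphi_j\geq0$ is supported in $Q$, equals $1$ on $\frac12Q$, and has $C^m$ norm $O_m(\rho^{-m})$. Then $\sum_j\|\omega_j\|_{C^m}<\infty$ for every $m$. On $E_j$, almost surely,
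$$\la N_\Lambda,\omega_j\ra=2\Lambda^{-j/2}\int_{Z_\Lambda}\varphi_j\mathsf K\geq c\Lambda^{j/2-2}.$$
Since $\la\E N_\Lambda,\omega_j\ra=O(\Lambda^3)$ by~\eqref{e:mean}, we get
\begin{equation}\label{e:big}
\la N_\Lambda-\E N_\Lambda,\omega_j\ra\geq2\Lambda^4\quad\text{on }E_j.
\end{equation}

\subsection{The probability of $E_j$}
The operators $\partial_y$, $\partial_z$ and $A=-w^{-1}(\partial_x^2+\partial_y^2)$ commute with each other and with $\Delta_g$. They act on $\cH_\Lambda$ with norms at most $2\Lambda$, $\Lambda$ and $\Lambda^2$. By the Sobolev inequality, $\|u\|_{C^2}\leq C\Lambda^4\|u\|_{L^2}$ on $\cH_\Lambda$.

Give the operator $\partial_x^i\partial_y^\alpha\partial_z^\beta A^\gamma$, with $i\in\{0,1\}$, the weight $i+\alpha+\beta+2\gamma$. Put $m=3j^2$. Let $\cH'$ be the space of $u\in\cH_\Lambda$ such that $Du$ vanishes at the center of $Q$ for every such operator $D$ of weight less than $m$. Its codimension is at most $2m^3=54j^6$.

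For $u\in\cH'$, let $S_l$ be the maximum of $\sup_Q|Du|$ over the operators of weight $l$. Since $\partial_x^2=-wA-\partial_y^2$ and $w\leq2$, the mean value theorem gives $S_l\leq5\rho S_{l+1}$ for $l<m$. Also $S_m\leq C\Lambda^4(2\Lambda)^m\|u\|_{L^2}$. Therefore
$$\|u\|_{C^2(Q)}\leq C(S_0+S_1+S_2)\leq C\Lambda^8(10/\Lambda)^m\|u\|_{L^2}\leq b^2\|u\|_{L^2}.$$

Split $f_\Lambda=f'+f''$ into its independent components in $\cH'$ and in the orthogonal complement. Then
$$\PP(\|f'\|_{L^2}\leq\Lambda^2)\geq\tfrac12,\qquad\PP(\|f''\|_{L^2}\leq b^2)\geq(cb^2j^{-3})^{54j^6}.$$
When both events occur, $\|f_\Lambda\|_{C^2(Q)}\leq C\Lambda^4b^2\leq b/100$. For a symmetric set $S\subset\cH_\Lambda$, the formula for the Gaussian density gives
$$\PP(f_\Lambda\in h+S)\geq e^{-\|h\|^2_{L^2}/2}\,\PP(f_\Lambda\in S).$$
Hence $\PP(E_j)\geq\Lambda_j^{-Cj^8}\geq4\vartheta(\Lambda_j)$ for large $j$.

\subsection{Choice of the test form}
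Let $\omega=\sum_i\epsilon_i\omega_i$, where the $\epsilon_i$ are uniform in $\{0,1\}$, independent of each other and of the field. This form is always smooth. Fix an outcome in $E_j$ and the $\epsilon_i$ with $i\neq j$. By~\eqref{e:big}, at least one value of $\epsilon_j$ gives
$$|\la N_{\Lambda_j}-\E N_{\Lambda_j},\omega\ra|\geq\Lambda_j^4.$$
Let $p_j(\epsilon)$ be the probability of this inequality given $E_j$, for fixed $\epsilon$. It has mean at least $\frac12$, so $p_j(\epsilon)\geq\frac14$ with probability at least $\frac13$. By Fatou's lemma, some $\epsilon$ satisfies $p_j(\epsilon)\geq\frac14$ for infinitely many $j$. The corresponding $\omega$ has the required property. \qed

\appendix

\section{Estimates on the spectral projector}

Let $K_m$ be the kernel of $m(P)$ on $M_\Lambda$, and set
$$K_m^\infty(y,z)=(2\pi)^{-n}\int_{\R^n}m(|\xi|)e^{i(y-z)\cdot\xi}\dd\xi.$$
We use the following classical facts.
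\begin{itemize}
\item[(A1)] Let $m=\mathbf 1_{[0,1]}$ or $m=\psi^2$. In normal coordinates of $M_\Lambda$, $K_m\to K_m^\infty$ with all derivatives on compact sets, uniformly in the center. At $y=z=0$, each derivative of the difference is $O(\Lambda^{-1})$.
\item[(A2)] For all $a,b,A$, one has $|\nabla_x^a\nabla_y^bK_\psi(x,y)|\leq C(1+\dist(x,y))^{-A}$.
\item[(A3)] For every $l$, one has $\|u\|_{H^l(M_\Lambda)}\leq C_l\|u\|_{L^2(M_\Lambda)}$ on $\cH_\Lambda$.
\end{itemize}
For the sharp cutoff, (A1) is H\"ormander's local Weyl law~\cite{Ho}, with the derivatives on the diagonal given in~\cite{Bin}. The latter bound all derivatives off the diagonal by the Cauchy--Schwarz inequality, so local uniform convergence extends to derivatives. The statements involving $\psi$ follow from the semiclassical functional calculus~\cite[Ch.~14]{Zw}. Finally, (A3) is elliptic regularity, whose constants on $M_\Lambda$ are uniform for $\Lambda\geq1$.

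\begin{lemm}\label{l:tight}
The estimates~\eqref{e:rho} hold.
\end{lemm}

\begin{proof}
The function $\psi^2$ also satisfies (A2), so it is enough to treat $K=K_{\mathbf 1_{[0,1]}}$. Boundedness follows from (A1) and the Cauchy--Schwarz inequality.

Take normal coordinates at $x$ and a multi-index $|\alpha|\leq2$. Set $u=\partial_y^\alpha K(0,\cdot)\in\cH_\Lambda$ and $u_\infty=\partial_y^\alpha K^\infty(0,\cdot)$. Since $K$ is the kernel of a projector, (A1) and Plancherel's formula give
$$\|u\|_{L^2(M_\Lambda)}^2=\partial_y^\alpha\partial_z^\alpha K(0,0)\longrightarrow\|u_\infty\|^2_{L^2(\R^n)},$$
uniformly in $x$. With (A3), this proves the second estimate. We also have $u\to u_\infty$ locally uniformly. Subtracting the mass in a ball, we get
$$\limsup_{\Lambda\to\infty}\,\sup_x\int_{\dist(x,\cdot)>R}|u|^2\leq\int_{|z|>R}|u_\infty|^2,$$
and the right side tends to $0$ as $R\to\infty$.

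To include derivatives of $u$, let $\varphi_R$ vanish on $B(x,R)$ and equal $1$ outside $B(x,R+1)$, with derivatives bounded uniformly for $R\geq1$ and $\Lambda$ large. By interpolation and (A3),
$$\|\varphi_Ru\|_{H^2}^2\leq C\|\varphi_Ru\|_{L^2}\|\varphi_Ru\|_{H^4}\leq C\|\varphi_Ru\|_{L^2}.$$
This proves the third estimate.
\end{proof}

\end{document}
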